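\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Plane valued maps and bounded singularities]{Plane valued maps and CAT(0) spaces with bounded singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Toyoda: the Izeki-Nayatani invariant stays uniformly away from $1$ on complete $\CAT(0)$ spaces whose tangent cones are products of Euclidean cones over members of a fixed Gromov-Hausdorff precompact family. The proof folds each factor into the plane and estimates one variance. If each member of the family is covered by $N$ balls of radius $\rho<\pi/2$, it gives the bound $1-(\cos^2\rho)/N$.
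\end{abstract}

\maketitle

\section{Introduction}

Gromov \cite{G} proposed the study of $\CAT(0)$ spaces with ``bounded'' singularities. His examples are the spaces whose tangent cones split into Euclidean cones over $\CAT(1)$ spaces drawn from a Gromov-Hausdorff precompact family.

A numerical measure of singularity is the invariant $\delta(Y)\in[0,1]$ of Izeki and Nayatani \cite{IN}. An upper bound $\delta(Y)\le C<1$ forces random groups of the graph model to fix a point whenever they act isometrically on $Y$ \cite{IKN}, and it prevents expanders from embedding uniformly into $Y$ (see \cite{K}). Such a bound can fail, since Kondo \cite{K} constructed spaces with $\delta=1$. Toyoda proved that it holds for Gromov's examples.

\begin{theorem}[{\cite[Theorem 1.1]{T}}]\label{main}
Let $\mathcal{X}$ be a Gromov-Hausdorff precompact family of complete $\CAT(1)$ spaces, and let $\mathcal{Y}$ be a family of complete $\CAT(0)$ spaces. If every tangent cone of every $Y\in\mathcal{Y}$ is isometric to a finite or infinite product of Euclidean cones over members of $\mathcal{X}$, then
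$$
\sup_{Y\in\mathcal{Y}}\delta(Y)<1 .
$$
\end{theorem}

The purpose of this paper is to give a simpler proof. As in \cite[Section 5]{T}, precompactness amounts to uniform total boundedness. In particular, for each $\rho>0$ there is an $N$ such that every $X\in\mathcal{X}$ is covered by $N$ balls of radius $\rho$. So Theorem \ref{main} follows from the next statement, applied with $\rho=\pi/4$, say.

\begin{theorem}\label{explicit}
Let $N\ge1$ be an integer, let $0\le\rho<\pi/2$, and let $Y$ be a complete $\CAT(0)$ space. Suppose that every tangent cone of $Y$ is isometric to a finite or infinite product of Euclidean cones over metric spaces, each of which is covered by $N$ closed balls of radius $\rho$. Then
$$
\delta(Y)\le 1-\frac{\cos^2\rho}{N}.
$$
\end{theorem}

The proof in \cite{T} introduces an auxiliary invariant $\tilde\delta$ of $\CAT(1)$ spaces. It compares $\delta$ with $\tilde\delta$ by repeatedly moving and reweighting the atoms of a measure until they all lie at the same distance from the cone point. It then bounds $\tilde\delta$ by composing the distances to a net with a Gaussian kernel map into a Hilbert sphere and estimating the mass of spherical caps. We know of no other proof; the later paper \cite{T2} relies on this one. A different tool is the bound $1-D^{-2}$ of Izeki, Kondo and Nayatani \cite[Section 4]{IKN} for cones of radial distortion $D$, which was applied to cube complexes in \cite{FT}. It requires a bi-Lipschitz embedding of the cone into a Hilbert space, and no such embedding is assumed here.

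We keep Toyoda's idea of using the distances to a net, but we use them as \emph{polar angles}. A point $s$ of the net gives the map
$$
[x,r]\longmapsto r\,e^{i\min\{\pi,\,d(x,s)\}}
$$
from the cone to $\mathbb{C}$. Its real part is the inner product with the direction $s$. This has nonpositive mean when the barycenter is the cone point, whereas it is at least $r\cos\rho$ when $d(x,s)\le\rho$. So the variance cannot be small, and that is what the theorem asserts. The argument needs no auxiliary invariant, no modification of the measure, no Gaussian kernel and no estimate of caps.

Several ingredients come from earlier work. Passing to the tangent cone at the barycenter and taking a direct sum over its factors go back to \cite{IN}. Bounding $\delta$ through the variance of a norm-preserving map also underlies the estimate of \cite{IKN}. Similar folding maps are used in the study of Fr\'echet means on two-dimensional cones \cite{HMMN}. The proof itself quotes only textbook facts, which are listed in Section \ref{prelim}.

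At the end of the paper we show that plane valued maps also give the more general criterion with which \cite{T} closes (Proposition \ref{general}). This is not needed for the two theorems.

\section{Preliminaries on $\CAT(0)$ spaces}\label{prelim}

In this section we fix notation and describe how a measure looks from its barycenter. Our references are \cite{BH} and \cite{S}. All metrics are denoted by $d$.

For points $x,y$ of a nonempty metric space $X$, put $\angle(x,y)=\min\{\pi,d(x,y)\}$. The \emph{Euclidean cone} $\Cone(X)$ consists of the pairs $[x,r]$ with $x\in X$ and $r\ge0$, where all pairs $[x,0]$ are identified to the \emph{cone point} $O$, and
$$
d([x,r],[y,t])^2=r^2+t^2-2rt\cos\angle(x,y).
$$
We write $|v|=d(O,v)$. The \emph{product} of a family of cones $\Cone(X_n)$ is the set of all $v=(v_n)_n$ with $\sum_n|v_n|^2<\infty$, with the metric $d(v,w)^2=\sum_n d(v_n,w_n)^2$ and the cone point $(O)_n$. On a cone or a product of cones we set
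$$
\langle v,w\rangle=\tfrac12\left(|v|^2+|w|^2-d(v,w)^2\right).
$$
Thus $\langle[x,r],[y,t]\rangle=rt\cos\angle(x,y)$ on a cone, and $\langle v,w\rangle=\sum_n\langle v_n,w_n\rangle$ on a product.

Let $Y$ be a complete $\CAT(0)$ space, always assumed to have more than one point, and let $b\in Y$. The Alexandrov angle is a pseudometric on the nontrivial unit speed geodesics issuing from $b$. The \emph{tangent cone} $TC_bY$ is the Euclidean cone over the completion of the associated metric space. Define $\log_b:Y\to TC_bY$ by $\log_b b=O$ and $\log_b p=[\gamma_p,d(b,p)]$ for $p\neq b$, where $\gamma_p$ is the geodesic from $b$ to $p$. We use the following standard facts.
\begin{itemize}
\item The map $\log_b$ is $1$-Lipschitz, because angles do not exceed comparison angles \cite[II.1.7]{BH}.
\item The space $TC_bY$ is $\CAT(0)$ \cite[II.3.19]{BH}, so midpoints in it are unique.
\item For $p\in Y$ and a unit speed geodesic $\gamma$ with $\gamma(0)=b$, the first variation formula \cite[II.3.6]{BH} gives
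\begin{equation}\label{variation}
d(\gamma(t),p)^2=d(b,p)^2-2t\,\langle\log_b p,[\gamma,1]\rangle+o(t)\qquad(t\downarrow0).
\end{equation}
\item For a finitely supported probability measure $\nu$ on $Y$, the function $y\mapsto\int d(y,p)^2\,\nu(dp)$ has a unique minimizer, the \emph{barycenter} of $\nu$ \cite{S}.
\end{itemize}
We write $\E$ for the integral with respect to $\nu$, which is a finite weighted sum. The inequality \eqref{mean} below is well known; compare \cite[Lemma 3.2]{T}.

\begin{lemma}\label{coordinates}
Let $b$ be the barycenter of $\nu$, and suppose that $TC_bY$ is isometric to the product of the cones $\Cone(X_n)$. Then there are maps $v_n:Y\to\Cone(X_n)$ such that
\begin{gather}
\sum_n|v_n(p)|^2=d(b,p)^2,\qquad \sum_n d(v_n(p),v_n(q))^2\le d(p,q)^2,\label{short}\\
\E\langle v_n,w\rangle\le0\label{mean}
\end{gather}
for all $p,q\in Y$, all $n$ and all $w\in\Cone(X_n)$.
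\end{lemma}

\begin{proof}
Identify $TC_bY$ with the product. We may assume that their cone points $O$ and $O'$ agree. Indeed, let $h_t$ and $h'_t$ be the dilations by $t$ in the two cone structures. Both $h_{1/2}(O')$ and $h'_{1/2}(O)$ are the midpoint of $O$ and $O'$, so the isometry $h_2\circ h'_{1/2}$ takes $O$ to $O'$.

Let the $v_n$ be the components of $\log_b$. Then \eqref{short} holds. Integrating \eqref{variation} and using the minimality of $b$, we get $\E\langle\log_b,w\rangle\le0$ for $w=[\gamma,1]$, and hence for all $w\in TC_bY$ by scaling and density. For $w$ in the $n$-th factor, this is \eqref{mean}.
\end{proof}

\section{Izeki-Nayatani invariant and plane valued maps}

In this section we recall the invariant and introduce the maps with which we estimate it.

\begin{definition}[\cite{IN}]
Let $\nu$ be a finitely supported probability measure on a complete $\CAT(0)$ space $Y$, not concentrated at one point, and let $b$ be its barycenter. A \emph{realization} of $\nu$ is a $1$-Lipschitz map $\phi$ from the support of $\nu$ to a real Hilbert space such that $\|\phi(p)\|=d(b,p)$ for every $p$ in the support. Put
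$$
\delta(\nu)=\inf_\phi\frac{\|\E\phi\|^2}{\E\|\phi\|^2},\qquad \delta(Y)=\sup_\nu\delta(\nu),
$$
where $\phi$ runs over the realizations of $\nu$, and $\nu$ over all measures as above.
\end{definition}

Since $\|\E\phi\|^2=\E\|\phi\|^2-\E\|\phi-\E\phi\|^2$, every realization satisfies
\begin{equation}\label{variance}
\delta(\nu)\le1-\frac{\E\|\phi-\E\phi\|^2}{\E\|\phi\|^2}.
\end{equation}
We build realizations from the following maps, regarding $\mathbb{C}$ as the Euclidean plane.

\begin{lemma}\label{fold}
Let $X$ be a metric space and let $f:X\to\mathbb{R}$ be $1$-Lipschitz. Then the map $\Cone(X)\to\mathbb{C}$, $[x,r]\mapsto re^{if(x)}$, is $1$-Lipschitz.
\end{lemma}

\begin{proof}
We have $|re^{if(x)}-te^{if(y)}|^2=r^2+t^2-2rt\cos(f(x)-f(y))$, so we need $\cos(f(x)-f(y))\ge\cos\angle(x,y)$. If $d(x,y)\le\pi$, this holds because cosine decreases on $[0,\pi]$. Otherwise the right-hand side is $-1$.
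\end{proof}

\section{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{explicit}]
Fix a measure $\nu$ as in the definition of $\delta(Y)$. Take the maps $v_n$ of Lemma \ref{coordinates} and write $v_n(p)=[x_n(p),r_n(p)]$, choosing $x_n(p)$ arbitrarily if $r_n(p)=0$. Let $s_{n1},\dots,s_{nN}$ be the centers of closed $\rho$-balls covering $X_n$, with repetitions allowed. Define
$$
z_{nk}(p)=r_n(p)\,e^{i\angle(x_n(p),\,s_{nk})},\qquad
\phi(p)=\frac{1}{\sqrt N}\bigl(z_{nk}(p)\bigr)_{n,k}.
$$
By Lemma \ref{fold} and \eqref{short},
\begin{gather*}
\|\phi(p)\|^2=\sum_n r_n(p)^2=d(b,p)^2,\\
\|\phi(p)-\phi(q)\|^2\le\sum_n d(v_n(p),v_n(q))^2\le d(p,q)^2 .
\end{gather*}
So $\phi$ is a realization of $\nu$ in an $\ell^2$-sum of planes.

We have $\re z_{nk}=\langle v_n,[s_{nk},1]\rangle$, so \eqref{mean} gives $\re\E z_{nk}\le0$ for all $n$ and $k$. On the other hand, for each $p$ and $n$ there is a $k$ with $d(x_n(p),s_{nk})\le\rho$, and for this $k$
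$$
|z_{nk}(p)-\E z_{nk}|\ \ge\ \re z_{nk}(p)-\re\E z_{nk}\ \ge\ r_n(p)\cos\rho .
$$
Keeping only this one term for each $n$, we obtain
$$
\|\phi(p)-\E\phi\|^2\ \ge\ \frac{\cos^2\rho}{N}\sum_n r_n(p)^2\ =\ \frac{\cos^2\rho}{N}\,\|\phi(p)\|^2 .
$$
Integrating in $p$ and applying \eqref{variance} gives $\delta(\nu)\le1-(\cos^2\rho)/N$. This proves Theorem \ref{explicit}, and with it Theorem \ref{main}.
\end{proof}

\begin{remark}
For $\rho=\pi/12$, the bound given in \cite[Remark 5.2]{T} is
$$
\left(\frac23+\frac13\sqrt{\frac{1+e^{-a}}{2}}\right)^2,\qquad a=\frac{\pi^2}{36N}.
$$
The square root is at least $e^{-a/4}\ge1-a/4$, so this bound is at least $1-a/6>1-0.046/N$. For the same radius, Theorem \ref{explicit} gives $\delta(Y)\le 1-0.93/N$.
\end{remark}

Finally, we recover the criterion that results from \cite[Proposition 5.4]{T}, in the form stated in \cite[Section 3]{T2}.

\begin{proposition}\label{general}
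Let $0<\theta<\pi/2$, $0<\alpha<1$ and $\varepsilon>0$. Let $Y$ be a complete $\CAT(0)$ space, every tangent cone of which is isometric to a product of cones $\Cone(X_n)$ with the following property: there is a nonempty finite set $S_n\subset X_n$ such that, whenever $x,y\in X_n$ and $d(x,y)\ge\theta$, at least $\alpha\,\#S_n$ points $s\in S_n$ satisfy $|d(x,s)-d(y,s)|\ge\varepsilon$. Then $\delta(Y)\le C$ for a constant $C<1$ depending only on $\theta$, $\alpha$ and $\varepsilon$.
\end{proposition}

\begin{proof}
Take $\nu$ and $v_n=[x_n,r_n]$ as before, and give $[0,1]\times S_n$ the uniform probability measure. Define $\phi_n(p)$ in the real Hilbert space $L^2([0,1]\times S_n;\mathbb{C})$ by
$$
\phi_n(p)(\lambda,s)=r_n(p)\,e^{i\lambda d(x_n(p),s)}.
$$
By Lemma \ref{fold} and \eqref{short}, $\phi=(\phi_n)_n$ is a realization of $\nu$. The inner product of $\phi_n(p)$ and $\phi_n(q)$ is $r_n(p)r_n(q)K_n(x_n(p),x_n(q))$, where
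$$
K_n(x,y)=\frac1{\#S_n}\sum_{s\in S_n}\int_0^1\cos\bigl(\lambda(d(x,s)-d(y,s))\bigr)\,d\lambda .
$$
Define three numbers in $(0,1)$ by
$$
\kappa=\alpha\Bigl(1-\sup_{t\ge\varepsilon}\frac{\sin t}{t}\Bigr),\qquad
B=\frac{\kappa}{1+\cos\theta},\qquad C=1-B\cos\theta .
$$
If $d(x,y)<\theta$, then $K_n(x,y)\le1=C+B\cos\theta$. If $d(x,y)\ge\theta$, then $K_n(x,y)\le1-\kappa=C-B$ by hypothesis. In both cases $K_n(x,y)\le C+B\cos\angle(x,y)$. Hence, by \eqref{mean} and the Cauchy-Schwarz inequality,
$$
\|\E\phi_n\|^2\le C(\E r_n)^2+B\iint\langle v_n(p),v_n(q)\rangle\,\nu(dp)\,\nu(dq)\le C\,\E[r_n^2].
$$
Summing over $n$ gives $\|\E\phi\|^2\le C\,\E\|\phi\|^2$.
\end{proof}

\end{document}
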